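\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand\NN{{\mathbb N}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\TT{{\mathcal T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Anti-Sidorenko orientations of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox, Himwich, Mani and Zhou conjectured that every tree has an anti-Sidorenko orientation,
i.e., an orientation whose density in tournaments is asymptotically maximized by a random tournament.
We prove the conjecture for all $n$-vertex trees of maximum degree at most $cn$, where $c>0$ is an absolute constant.
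The conjecture is known to reduce to trees without two isomorphic branches at a common vertex,
and we prove it for all but finitely many such trees.
We also determine the limiting proportion of anti-Sidorenko orientations of a long path.
It is the probability that a Gaussian power series is negative on $[0,4/\pi^2]$, which is $0.43\ldots$
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the question of which patterns in a tournament have their density extremized by a random tournament.
Questions of this kind go back to the conjecture of Sidorenko~\cite{Sid93} on bipartite graphs.
In tournaments, a random host can be a minimizer as well as a maximizer.
An oriented graph $H$ has the \emph{Sidorenko property}
if its homomorphism density in large tournaments is at least $2^{-|E(H)|}-o(1)$, and
it has the \emph{anti-Sidorenko property} if its homomorphism density in every tournament is at most $2^{-|E(H)|}$.

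Both properties are closely tied to quasirandomness, and much is known when $H$ is itself a tournament.
Transitive tournaments have the Sidorenko property~\cite{CorR17},
only finitely many tournaments have the anti-Sidorenko property~\cite{BucLSS21}, and
the quasirandom forcing tournaments have been classified~\cite{Han23}.
Following Noel, Ranganathan and Simbaqueba~\cite{NoeRS25},
Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec~\cite{Kra26} restricted the hosts to nearly regular tournaments, and
they characterized the tournaments with the Sidorenko property in that setting.
We study the sparsest connected patterns, for which the situation is the opposite one.
Every oriented tree has asymptotically the random density in every nearly regular tournament,
so the whole problem is to understand the effect of irregularity.

\subsection{Oriented trees in tournaments}

Fox, Himwich, Mani and Zhou~\cite{FoxHMZ24} proved that an anti-Sidorenko oriented graph with $k$ vertices
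has at most $(1+o(1))k\log_2k$ edges, and they made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 1.12]{FoxHMZ24}}]
\label{conj:tree}
Every tree has an orientation with the anti-Sidorenko property.
\end{conjecture}

The conjecture holds for paths by a theorem of Sah, Sawhney and Zhao~\cite{SahSZ23}, and
for trees with exactly one vertex of even degree~\cite{FoxHMZ24}.
He, Mani, Nie, Tung and Wei~\cite{HeMNTW25} proved it for caterpillars.
They also reduced it to trees in which no vertex has two isomorphic rooted branches; we call such trees \emph{irreducible}.
Chen, Clemen and Noel~\cite{CheCN26} proved it for spiders, i.e., subdivided stars, with three legs.

For paths, one can also ask how many of the orientations are anti-Sidorenko.
He et al.~\cite[Conjecture 1.9]{HeMNTW25} conjectured that the proportion tends to $1/2$.
A disproof by Chen, Clemen, Noel and Sharfenberg is announced in~\cite{CheCN26},
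where the possibility that the proportion stays positive is raised.
The families of anti-Sidorenko paths found in~\cite{CheCN26} and by Chen and Lin~\cite{CheL26}
make up an exponentially small proportion of all orientations.

\subsection{Our results}

We state our main result for tournamentons, which are the limits of tournaments (see Section~\ref{sec:prelim}).
The irregularity of a tournamenton $W$ is measured by
\[\gamma(W)=\int\left(2\int W(x,y)\dd y-1\right)^2\dd x.\]
For a forest $T$, let $\nu(T)$ be the maximum number of vertex-disjoint two-edge paths in $T$.

\begin{theorem}
\label{thm:main}
There is a constant $\nu_0$ such that every tree $T$ has an orientation $\vec T$ satisfying
\[t(\vec T,W)\le 2^{-|E(T)|}\exp\left(-\frac{\nu(T)-\nu_0}{200}\,\gamma(W)\right)\]
for every tournamenton $W$.
In particular, Conjecture~\ref{conj:tree} holds for every tree $T$ with $\nu(T)\ge\nu_0$.
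\end{theorem}

When $\nu(T)>\nu_0$, the maximizers of $t(\vec T,W)$ are therefore exactly the regular tournamentons.
The linear dependence of the exponent on $\nu(T)$ is best possible for every large value of $\nu(T)$; see Section~\ref{sec:concl}.

\begin{corollary}
\label{cor:main}
There are constants $c,C>0$ such that the following holds.
\begin{itemize}
\item[(a)] Every $n$-vertex tree of maximum degree at most $cn$ has an anti-Sidorenko orientation.
\item[(b)] All but finitely many irreducible trees have an anti-Sidorenko orientation.
\item[(c)] Every tree $T$ has an orientation whose density in every tournament is at most $C\cdot 2^{-|E(T)|}$.
\end{itemize}
\end{corollary}

Part (b) settles Conjecture~\ref{conj:tree} up to finitely many cases.
We do not settle the remaining cases, and the constant $\nu_0$ given by our proof is far too large for a search.
We do prove the conjecture for all spiders, of any size, in Section~\ref{sec:spiders}.

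Our second theorem answers the counting question for paths.

\begin{theorem}
\label{thm:paths}
Let $\xi_0,\xi_1,\ldots$ be independent standard normal random variables.
As $n\to\infty$, the proportion of orientations of the $n$-edge path that have the anti-Sidorenko property tends to
\[p^*=\PP\left[\sum_{k\ge0}\xi_kx^k<0\mbox{ for all }x\in[0,4/\pi^2]\right].\]
Moreover, $0.432<p^*<0.434$.
\end{theorem}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Write $\tau(T,W)=2^{|E(T)|}t(T,W)$ for an oriented tree $T$, and write $\gamma=\gamma(W)$.
The orientation is chosen at random.
Mark $p$ vertex-disjoint two-edge paths, make each of them a directed path in a random direction, and
orient all other edges independently.
For every fixed $W$, the expected value of $\tau(T,W)$ is exactly $(1-\gamma)^p$.
The difficulty is that a single outcome has to work for all $W$.
Since $\gamma$ can be arbitrarily small compared with $1/n$,
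all errors in $\log\tau(T,W)$ must be $o(\gamma n)$, uniformly in $W$.

As in the work of Chen and Lin~\cite{CheL26} on paths, we treat large and small values of $\gamma$ separately.
If $\gamma$ is bounded away from zero, we cut the tree into pieces of bounded size and
apply the law of large numbers to the isomorphism types of the pieces.

The main step, carried out in Section~\ref{sec:near}, deals with small $\gamma$.
Here $W$ may still be far from quasirandom.
We compute the density recursively from the leaves to the root.
The terms of order $\sqrt\gamma$ in this recursion are followed exactly.
The other terms can accumulate when the tree branches quickly, and so the recursion need not stay close to its linearization.
We therefore restart the recursion, at a controlled cost, at each vertex where a certain weight exceeds a constant multiple of $1/\gamma$.
This bounds $\log\tau(T,W)$ from above by a signed sum over the paths and stars of $T$, plus an error controlled by the large weights.
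In Section~\ref{sec:random}, we estimate both quantities for a random orientation.

These estimates require that few edges meet vertices of large degree.
We arrange this in Section~\ref{sec:proof} by removing pairs of isomorphic branches, an operation due to He et al.~\cite{HeMNTW25}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$.
The density of an oriented graph $H$ in $W$, or in any bounded kernel $W$, is
\[t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\dd x_{V(H)}.\]
We set $\tau(H,W)=2^{|E(H)|}t(H,W)$.
The anti-Sidorenko property of $H$ is equivalent to $\tau(H,W)\le1$ for every tournamenton $W$; see e.g.~\cite{HeMNTW25,CheL26}.

Given $W$, we always write $U=2W-1$, and we view $U$ also as the operator $(Uf)(x)=\int U(x,y)f(y)\dd y$ on $L^2[0,1]$.
Let $g=U1$, so that $\gamma=\gamma(W)=\|g\|_2^2$.
The tournamenton $W$ is \emph{regular} if $\gamma=0$.
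The operator $U$ is skew-adjoint, and hence $\int g=0$ and $\int Uf=-\langle g,f\rangle$.
We also have
\begin{equation}
\|Uf\|_\infty\le\|f\|_1\le\|f\|_2\qquad\mbox{and}\qquad\|Uf\|_2\le\frac2\pi\|f\|_2.
\label{eq:norm}
\end{equation}
The first estimate holds since $|U|\le1$.
The second is \cite[Proposition 2.3]{GrzIKK23}, which states that
the square of an antisymmetric kernel with values in $[-1/2,1/2]$ has spectral radius at most $1/\pi^2$.
Expanding the product of the factors $1+U$, as in~\cite{GrzIKK23,HeMNTW25}, gives
\begin{equation}
\tau(H,W)=\sum_{F\subseteq E(H)}t(F,U).
\label{eq:expand}
\end{equation}
Note that $\tau$ is multiplicative over components, that $\tau=1$ for trees with at most two vertices, and
that $\tau(H,W)\le2\tau(H-e,W)$ for every edge $e$.

\begin{proposition}
\label{prop:crude}
Every oriented forest $T$ with $n$ vertices satisfies $2^{-n^2}\le\tau(T,W)\le1+2^n\gamma$ for every tournamenton $W$.
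\end{proposition}

\begin{proof}
The forest $T$ is a subgraph of the transitive tournament on $n$ vertices,
whose density is at least $2^{-\binom n2}$~\cite{CorR17}. This gives the lower bound.
For the upper bound, consider a non-empty set $F$ in \eqref{eq:expand}.
If a component of $F$ is a single edge, then $t(F,U)=0$.
Otherwise, integrating out two leaves with neighbors $u$ and $u'$ shows that
$|t(F,U)|\le\int|g(x_u)g(x_{u'})|\le\gamma$.
\end{proof}

We will need the following elementary estimate, in which the constant does not depend on the number of factors.

\begin{lemma}
\label{lm:product}
Let $y_1,\ldots,y_d\in[-1,1]$ and $Y=\sum y_i$. If $|Y|\le B$, then
\[\Bigl|\prod(1+y_i)-1-Y\Bigr|=O_B\Bigl(Y^2+\sum y_i^2\Bigr).\]
\end{lemma}

\begin{proof}
The product is at most $e^Y=1+Y+O_B(Y^2)$.
If $\sum y_i^2\le1/4$, it is at least $\exp(Y-\sum y_i^2)\ge1+Y-\sum y_i^2$.
Otherwise, it is at least $0\ge1+Y-4(1+B)\sum y_i^2$.
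\end{proof}

We next introduce notation for rooted forests.
The set of children of a vertex $v$ is $\ch(v)$, the set of its descendants at distance $k$ is $V_k(v)$, and
$T_v$ is the rooted subtree formed by $v$ and its descendants.
Sums and products over $c$ run over $\ch(v)$.
An orientation is encoded by signs: $\sigma_c=1$ if the edge between $c$ and its parent is directed towards $c$, and $\sigma_c=-1$ otherwise.
For a set $I$ of non-root vertices, or of the corresponding edges, $\sigma_I$ is the product of their signs.
Define non-negative functions on $[0,1]$ recursively by
\begin{equation}
m_v=\prod_{c}\left(\int m_c+\sigma_cUm_c\right).
\label{eq:rec}
\end{equation}
Then $\tau(T_v,W)=\int m_v$.
The operators $f\mapsto\int f\pm Uf$ have non-negative kernels, so they preserve pointwise inequalities.

The next lemma is the inequality behind \cite[Theorem 1.3]{HeMNTW25}.

\begin{lemma}
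\label{lm:prune}
Let $c$ and $c'$ be siblings in an oriented rooted tree $T$.
Suppose that $T_c$ and $T_{c'}$ are isomorphic as oriented rooted trees and that $\sigma_c=-\sigma_{c'}$.
Then
\[\tau(T,W)\le\tau(T-T_c-T_{c'},W)\,\tau(T_c,W)^2.\]
\end{lemma}

\begin{proof}
The two factors in \eqref{eq:rec} have product $(\int m_c)^2-(Um_c)^2\le(\int m_c)^2$.
\end{proof}

A class $\TT$ of rooted forests is \emph{thin} if for every $\varepsilon>0$ there is $\delta>0$ such that,
in every $n$-vertex forest in $\TT$, every set of at most $\delta n$ vertices is incident with at most $\varepsilon n$ edges.
Iterating the definition gives the following.
\begin{itemize}
\item[$(*)$] For all $k$ and $\varepsilon>0$, there is $\delta>0$ such that
at most $\varepsilon n$ vertices are within distance $k$ of any set of at most $\delta n$ vertices.
\end{itemize}
A rooted forest is \emph{reduced} if no vertex has four children whose subtrees are isomorphic as rooted trees.

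\begin{lemma}
\label{lm:reduced}
The class of reduced forests is thin.
Moreover, every reduced tree $T$ with $n\ge3$ vertices satisfies $\nu(T)\ge n/45$.
\end{lemma}

\begin{proof}
Fix $s\in\NN$, and let $R$ be the number of rooted trees with fewer than $s$ vertices, up to isomorphism.
Call a vertex $v$ of an $n$-vertex reduced forest \emph{big} if $T_v$ has at least $s$ vertices, and let $b_v$ be the number of big children of $v$.
The big vertices form a rooted forest with at most $n/s$ childless vertices, so $\sum_v\max\{b_v-1,0\}\le n/s$.
Each vertex has at most $3R$ children that are not big.
Hence, a vertex set $X$ is incident with at most $(3R+2)|X|+n/s$ edges. Since $s$ is arbitrary, the class is thin.

For the second statement, let $X$ be the vertex set of a maximum family of disjoint two-edge paths; note that $X\ne\emptyset$.
Each component of $T-X$ has at most two vertices.
At most $|X|$ of the components contain the parent of a vertex of $X$.
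Each other component is a subtree $T_c$ where the parent of $c$ is in $X$, and there are at most $6|X|$ of these since $T$ is reduced.
Hence $n\le15|X|=45\nu(T)$.
\end{proof}

\section{The density of a forest for nearly regular $W$}
\label{sec:near}

In this section, we prove a deterministic upper bound on $\tau(T,W)$ when $\gamma$ is small.
Throughout, $r=3/4$ and $\theta=7/8$; note that $r>2/\pi$.

Let $T$ be an oriented rooted forest.
Let $a_{v,k}$ be the sum of $\sigma_F$ over the paths $F$ from $v$ to the vertices of $V_k(v)$.
Thus $a_{v,0}=1$ and $a_{v,k}=\sum_c\sigma_ca_{c,k-1}$.
The \emph{weight} of $v$ is defined recursively by
\[\omega_v=\sum_{k\ge0}r^ka_{v,k}^2+\theta\sum_c\omega_c.\]
The weights do not depend on $W$.
They satisfy $\omega_v\ge1$ and $\sum_c\omega_c\le\frac87\omega_v$, so $v$ has $O(\omega_v)$ children and grandchildren.
Finally, let
\[Q(T,W)=\sum_Ft(F,U),\]
where $F$ runs over the paths in $T$ with at least two edges and the stars in $T$ with at least three edges.

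\begin{theorem}
\label{thm:near}
For every $D\in\NN$, there is $C>0$ with the following property.
For every $K$, there are $C_K,\gamma_K>0$ such that
\[\log\tau(T,W)\le Q(T,W)+C\gamma\sum_{v:\,\omega_v>K}\omega_v+C_K\gamma^{3/2}n\]
for every $n$-vertex oriented rooted forest $T$ with $|a_{v,1}|\le D$ for all $v$, and every $W$ with $\gamma\le\gamma_K$.
\end{theorem}

\begin{proof}
In this proof, the constants in $O(\cdot)$ depend only on $D$, and those in $O_K(\cdot)$ only on $D$ and $K$.
Set $z_v=\sqrt{\gamma\omega_v}$; note that $z_v\ge\|g\|_2$.

\medskip\noindent\emph{Step 1: the linear terms.}
Define
\[y_v=\sum_{k\ge0}a_{v,k}U^kg,\qquad\ell_v=\sum_{k\ge1}a_{v,k}U^{k-1}g,\qquad q_v=\sum_{k\ge2}a_{v,k}U^{k-2}g.\]
Then $y_v=g+U\ell_v$ and $\ell_v=\sum_c\sigma_cy_c=a_{v,1}g+Uq_v$.
The Cauchy--Schwarz Inequality gives $\sum_k|a_{v,k}|r^k\le2\sqrt{\omega_v}$.
By \eqref{eq:norm}, we obtain $\|q_v\|_2\le4z_v$ and
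\begin{equation}
\|y_v\|_2\le2z_v,\qquad\|\ell_v\|_2\le3z_v,\qquad\|\ell_v\|_\infty\le D+4z_v,\qquad\Bigl|\int\ell_v\Bigr|\le4z_v^2.
\label{eq:linear}
\end{equation}

\medskip\noindent\emph{Step 2: the recursion with restarts.}
Let $\Lambda\ge3$ be a large constant, to be chosen in terms of $D$.
Call $v$ \emph{light} if $\Lambda z_v\le3$, and \emph{heavy} otherwise.
Starting from the leaves, we define a probability density $f_v$ on $[0,1]$ and a number $\kappa_v>0$ for every vertex $v$.
We write $h_v=Uf_v$, so that $|h_v|\le1$, and
\[P_v=\prod_c(1+\sigma_ch_c),\qquad Y_v=\sum_c\sigma_ch_c.\]
The definition is as follows:
\begin{itemize}
\item if $v$ is light, then $\kappa_v=\int P_v$ and $f_v=P_v/\kappa_v$;
\item if $v$ is heavy, then $\kappa_v=\exp\|Y_v\|_\infty$ and $f_v=1$.
\end{itemize}
We check below that $\kappa_v\ge1/2$ for light $v$.
In both cases, $P_v\le\kappa_vf_v$ pointwise.
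It follows from \eqref{eq:rec} by induction that $m_v\le f_v\prod_{u\in V(T_v)}\kappa_u$, and so
\begin{equation}
\log\tau(T,W)\le\sum_v\log\kappa_v.
\label{eq:kappa}
\end{equation}

Let $e_v=h_v-y_v$. We prove by induction that
\begin{equation}
\|e_v\|_2\le\Lambda z_v^2\qquad\mbox{and}\qquad\|e_v\|_\infty\le3\Lambda z_v^2.
\label{eq:error}
\end{equation}
During the induction, the implicit constants do not depend on $\Lambda$.
Fix $v$, write $z=z_v$, and assume \eqref{eq:error} for the children of $v$.
Since $Y_v=\ell_v+\sum_c\sigma_ce_c$, we have
\begin{equation}
\sum_c\|e_c\|_2\le\frac87\Lambda z^2\qquad\mbox{and}\qquad\|Y_v\|_\infty\le D+4z+4\Lambda z^2.
\label{eq:children}
\end{equation}
If $v$ is heavy, then $e_v=-U\ell_v$ and $\|e_v\|_\infty\le3z\le\Lambda z^2$, which gives \eqref{eq:error}.

Suppose that $v$ is light. Then $z\le1$ and $\Lambda z^2\le3z$.
By \eqref{eq:linear} and \eqref{eq:children}, we have $\|Y_v\|_\infty\le D+16$, $\|Y_v\|_2=O(z)$ and
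\[\sum_c\|h_c\|_2^2\le2\sum_c\|y_c\|_2^2+2\Bigl(\sum_c\|e_c\|_2\Bigr)^2=O(z^2).\]
Lemma~\ref{lm:product} now implies that $R=P_v-1-Y_v$ satisfies $\|R\|_1=O(z^2)$. Consequently,
\begin{equation}
|\kappa_v-1|\le\Bigl|\int\ell_v\Bigr|+\sum_c\|e_c\|_2+\|R\|_1\le\frac87\Lambda z^2+O(z^2).
\label{eq:mass}
\end{equation}
The right side is $O(z)$, and $z\le3/\Lambda$, so $\kappa_v\ge1/2$ if $\Lambda$ is large.
The identity $\kappa_vh_v=UP_v=g+UY_v+UR$ then gives $\|h_v\|_2=O(z)$. It can also be rewritten as
\[e_v=(1-\kappa_v)h_v+\sum_c\sigma_cUe_c+UR.\]
The first term has $L^2$-norm $O(z)\cdot O(z)$ and $L^\infty$-norm at most $|\kappa_v-1|$.
Using \eqref{eq:norm}, \eqref{eq:children} and \eqref{eq:mass}, we obtain
\[\|e_v\|_2\le\frac67\Lambda z^2+O(z^2)\qquad\mbox{and}\qquad\|e_v\|_\infty\le\frac{16}7\Lambda z^2+O(z^2).\]
This proves \eqref{eq:error} if $\Lambda$ is large enough in terms of $D$. We now fix such a $\Lambda$.

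By \eqref{eq:mass} for light vertices, and by \eqref{eq:children} and $z_v>3/\Lambda$ for heavy vertices,
\begin{equation}
\log\kappa_v\le O(\gamma\omega_v)\qquad\mbox{for every $v$.}
\label{eq:rough}
\end{equation}

\medskip\noindent\emph{Step 3: paths and stars.}
Write $Q(T,W)=\sum_vQ_v$, where $Q_v$ collects the paths and stars whose vertex closest to the root is $v$.
Since single edges contribute zero,
\begin{align}
Q_v={}&\int\ell_v+\sum_{\{c,c'\}\subseteq\ch(v)}\sigma_c\sigma_{c'}\langle y_c,y_{c'}\rangle\nonumber\\
&+\sum_{I\subseteq\ch(v),\,|I|\ge3}\sigma_I\int g^{|I|}
-\sum_c\sigma_c\sum_{I\subseteq\ch(c),\,|I|\ge2}\sigma_I\int g^{|I|+1},
\label{eq:Qv}
\end{align}
where $c\ne c'$. The four terms correspond to the paths ending at $v$, the paths passing through $v$,
the stars centered at $v$, and the stars centered at a child of $v$.
The second term equals $\frac12(\|\ell_v\|_2^2-\sum_c\|y_c\|_2^2)$, so the first two terms are $O(z_v^2)$ by \eqref{eq:linear}.

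For the other two, consider signs $\epsilon_1,\ldots,\epsilon_d$ with $|\sum\epsilon_i|\le D+1$, and let $|y|\le1$. Then
\begin{equation}
\Bigl|\sum_{I\subseteq\{1,\ldots,d\},\,|I|\ge j}\;\prod_{i\in I}\epsilon_iy\Bigr|=O(dy^2)\qquad\mbox{for $j\in\{2,3\}$.}
\label{eq:star}
\end{equation}
Indeed, the case $j=2$ is Lemma~\ref{lm:product}, and the sets of size two contribute $((\sum\epsilon_i)^2-d)y^2/2$.
Since $v$ has $O(\omega_v)$ children and grandchildren, we conclude that
\begin{equation}
|Q_v|=O(\gamma\omega_v)\qquad\mbox{for every $v$.}
\label{eq:Qrough}
\end{equation}

\medskip\noindent\emph{Step 4: vertices of bounded weight.}
Suppose that $\omega_v\le K$. If $\gamma_K$ is small enough, then $v$ and its children are light.
The vertex $v$ has $O_K(1)$ children and grandchildren.
By \eqref{eq:linear} and \eqref{eq:error}, each such vertex $u$ satisfies
\[\|h_u\|_2=O_K(\sqrt\gamma),\qquad\|h_u-y_u\|_2=O_K(\gamma),\qquad\|h_u-g\|_\infty=O_K(\sqrt\gamma).\]
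Consider the integral of a product in which each factor is $g$ or one of these functions $h_u$.
If there are two factors, we can replace each $h_u$ with $y_u$ with an error of $O_K(\gamma^{3/2})$.
If there are at least three, we can replace each $h_u$ with $g$ with the same error:
in each replacement, we bound $h_u-g$ in $L^\infty$, two other factors in $L^2$, and the remaining factors by one.

Apply this first to the expansion of $\langle g,P_c\rangle$ for a child $c$. We obtain
\[\langle g,P_c\rangle=\langle g,\ell_c\rangle+\sum_{I\subseteq\ch(c),\,|I|\ge2}\sigma_I\int g^{|I|+1}+O_K(\gamma^{3/2}),\]
which is $O_K(\gamma)$. We have $\kappa_c=1+O_K(\gamma)$ by \eqref{eq:mass}.
Since $\int h_c=-\langle g,P_c\rangle/\kappa_c$ and $\int y_c=-\langle g,\ell_c\rangle$,
the sum $\sum_c\sigma_c\int h_c$ equals the sum of the first and the fourth term of \eqref{eq:Qv} up to $O_K(\gamma^{3/2})$.

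Now expand $\kappa_v-1=\int P_v-1$.
We have just evaluated the terms with one factor $h_c$.
The terms with two factors give the second term of \eqref{eq:Qv}, and those with at least three factors give the third.
Hence,
\[\log\kappa_v\le\kappa_v-1=Q_v+O_K(\gamma^{3/2}).\]
If $\omega_v>K$, then $\log\kappa_v\le Q_v+O(\gamma\omega_v)$ by \eqref{eq:rough} and \eqref{eq:Qrough}.
The theorem now follows from \eqref{eq:kappa}.
\end{proof}

\section{Random orientations}
\label{sec:random}

In this section, we define a random orientation and bound its density in all tournamentons simultaneously.

A \emph{$D$-scheme} in a rooted forest is a family of edge-disjoint two-edge paths, called \emph{blocks}.
Each block is declared to be either a \emph{cherry} or a \emph{marked path}, and we require the following:
\begin{itemize}
\item the middle vertex of a cherry is the parent of both of its ends;
\item a marked path is vertex-disjoint from all other blocks;
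\item each vertex is joined to at most $D$ of its children by edges outside the cherries.
\end{itemize}
The \emph{random orientation} given by the scheme makes each block a directed path in one of the two directions, and
orients each remaining edge in one of the two directions. All choices are uniform and independent.
Every outcome satisfies $|a_{v,1}|\le D$ for all $v$, and vertex-disjoint subtrees receive independent orientations.

Two blocks never have a common end, since an end of a cherry is joined to its parent by an edge of that cherry.
Hence, the vertices of odd degree in a union of blocks are exactly the ends of these blocks.
In particular, a path that is a union of blocks is a single block.
For an edge set $F$, the sign $\sigma_F$ is constant if $F$ is a union of blocks, and it has mean zero otherwise.

For the rest of the section, fix $D\in\NN$ and a thin class $\TT$.
We consider an $n$-vertex forest $T\in\TT$ oriented randomly according to a $D$-scheme with $p$ marked paths.
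All estimates are uniform over the choice of the forest and the scheme.

\begin{lemma}
\label{lm:mean}
If a subtree $S$ of $T$ contains $k$ marked paths, then $\EE\,\tau(S,W)\le(1-\gamma)^k$ for every $W$.
\end{lemma}

\begin{proof}
An edge of $S$ that is not in a block contained in $S$ is oriented independently of the other edges of $S$.
Averaging over its direction has the same effect as deleting it.
After these deletions, each marked path is a component and contributes $\int(1+g)(1-g)=1-\gamma$.
The other components are unions of cherries, and we argue as in~\cite{FoxHMZ24}.
If $m_c\le1$ for all children $c$ of $v$, then each cherry centered at $v$ contributes at most $(1+g)(1-g)\le1$ to \eqref{eq:rec}.
Hence $m_v\le1$ throughout these components.
\end{proof}

The next two lemmas control the terms in Theorem~\ref{thm:near}.

\begin{lemma}
\label{lm:weights}
For every $\varepsilon>0$, there is $K$ such that $\EE\sum_{v:\,\omega_v>K}\omega_v\le\varepsilon n$.
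\end{lemma}

\begin{proof}
In the expansion of $a_{u,j}^2$, the term given by distinct $w,w'\in V_j(u)$ is $\sigma_F$, where $F$ is the path from $w$ to $w'$.
Its mean is zero unless $F$ is a block, in which case $w$ and $w'$ are siblings and $\sigma_F=-1$.
Hence $\EE a_{u,j}^2\le|V_j(u)|$.
Since $r\le\theta$, the definition of the weights gives
\[\omega_v\le\sum_{k\ge0}\theta^kA_{v,k},\qquad\mbox{where}\qquad A_{v,k}=\sum_{i=0}^k\sum_{u\in V_i(v)}a_{u,k-i}^2.\]
Observe that $\EE A_{v,k}\le(k+1)|V_k(v)|$ and $A_{v,k}\le(k+1)|V_k(v)|^2$.
Also, $\sum_v|V_k(v)|\le n$ and $\sum_k(k+1)\theta^k=64$.

Choose $k_0$ such that $\sum_{k>k_0}(k+1)\theta^k\le\varepsilon/4$.
For each $k$, at most $n/M$ vertices $v$ satisfy $|V_k(v)|>M$.
For fixed $k$, the sets $V_k(v)$ are disjoint. So, by $(*)$, we can choose $M$ such that for every $k\le k_0$,
the sum of $|V_k(v)|$ over these vertices is at most $\varepsilon n/256$.

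Let $\omega_v^*$ be the sum of the terms $\theta^kA_{v,k}$ with $k>k_0$ or $|V_k(v)|>M$.
Then $\EE\sum_v\omega_v^*\le\varepsilon n/2$ and $\omega_v\le64M^2+\omega_v^*$.
The lemma holds with $K=128M^2$, because $\omega_v>K$ implies $\omega_v\le2\omega_v^*$.
\end{proof}

\begin{lemma}
\label{lm:Q}
There is a random variable $\Xi\ge0$ with $\EE\,\Xi=o(n)$ such that $Q(T,W)\le\gamma(\Xi-p)$ for every $W$.
\end{lemma}

\begin{proof}
Only the paths and stars that are unions of blocks contribute to $\EE\,Q(T,W)$.
These are the marked paths and the non-empty unions of cherries with a common center.
If $k_v$ cherries are centered at $v$, then
\[\EE\,Q(T,W)=-p\gamma+\sum_v\int\left((1-g^2)^{k_v}-1\right)\le-p\gamma.\]
It remains to bound the deviation from the mean.

We start with the paths.
If $F$ is a path with $j\ge2$ edges, then $t(F,U)=\pm\sigma_F\langle g,U^{j-2}g\rangle$,
where the sign $\pm$ depends neither on the orientation nor on $W$.
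So the paths contribute $\sum_jb_j\langle g,U^{j-2}g\rangle$,
where $b_j$ is a sum of $N_j$ terms $\pm\sigma_F$ and $N_j$ is the number of $j$-edge paths in $T$.

Suppose that $\sigma_F$ and $\sigma_{F'}$ have non-zero covariance.
Then neither $F$ nor $F'$ is a block, and their symmetric difference is a union of blocks.
Let $w$ be an end of $F'$ that is not an end of $F$.
It has odd degree in the symmetric difference, so it is an end of a block whose other end $w'$ also has odd degree there.
As $F'$ is not a block, $w'$ is an end of $F$.
Thus, given $F$, both ends of $F'$ lie in a set of at most four vertices.
It follows that $\operatorname{Var}b_j\le6N_j$.

The contribution of the paths deviates from its mean by at most $\gamma\sum_jr^{j-2}|b_j-\EE b_j|$, and
\[\EE\sum_jr^{j-2}|b_j-\EE b_j|\le\sum_jr^{j-2}\sqrt{6N_j}=o(n).\]
Here we used that $N_j\le n^2$ for all $j$, and that $N_j=o(n^2)$ for fixed $j$ by $(*)$ applied to single vertices.

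We next consider the stars. Fix $\varepsilon>0$.
By \eqref{eq:star}, the stars centered at a vertex of degree $d$ contribute $O_D(d\gamma)$ in absolute value.
There are at most $2n/M$ vertices of degree larger than $M$, and $\TT$ is thin.
So, for large $M$, the stars centered at these vertices contribute at most $\varepsilon\gamma n$ in absolute value, for every outcome.

The other stars contribute $\sum_{j=3}^Mb_j'\int g^j$, where $|\int g^j|\le\gamma$ and $b_j'$ is a sum of at most $2^Mn$ terms $\pm\sigma_F$.
Two of these terms are independent unless the stars share an edge or contain edges of the same block.
Each edge lies in at most $2^{M+1}$ of the stars, so $\operatorname{Var}b_j'=O_M(n)$.
Hence, the contribution of all stars deviates from its mean by at most $\gamma$ times a random variable that
does not depend on $W$ and has mean at most $2\varepsilon n+O_M(\sqrt n)$.
Since $\varepsilon$ is arbitrary, the lemma follows.
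\end{proof}

The last auxiliary lemma is used when $W$ is far from regular.

\begin{lemma}
\label{lm:pieces}
Fix $L\in\NN$ and $\varepsilon>0$.
Let $S_1,\ldots,S_m$, $m\le n$, be independent random oriented trees with at most $L$ vertices each.
With probability $1-o(1)$ as $n\to\infty$, every tournamenton $W$ satisfies
\[\sum_i\log\tau(S_i,W)\le\sum_i\EE\log\tau(S_i,W)+\varepsilon n.\]
\end{lemma}

\begin{proof}
For each of the finitely many isomorphism types $H$, let $N_H$ count the trees $S_i$ of type $H$.
Then $\operatorname{Var}N_H\le n$.
By Proposition~\ref{prop:crude}, $|\log\tau(H,W)|=O_L(1)$ uniformly in $W$.
So the two sums differ by $O_L(\sum_H|N_H-\EE N_H|)$.
This quantity does not depend on $W$ and has mean $O_L(\sqrt n)$.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}
\label{thm:random}
Let $\TT$ be a thin class, $D\in\NN$ and $\varepsilon>0$. The following holds for all sufficiently large $n$.
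If an $n$-vertex forest $T\in\TT$ is oriented randomly according to a $D$-scheme with $p$ marked paths,
then with probability at least $1-\varepsilon$, every tournamenton $W$ satisfies
\[\log\tau(T,W)\le-(p-\varepsilon n)\,\gamma(W).\]
\end{theorem}

\begin{proof}
Let $C$ be the constant from Theorem~\ref{thm:near}.
By Lemma~\ref{lm:weights} and Markov's Inequality, there is $K$ such that
$C\sum_{v:\,\omega_v>K}\omega_v\le\varepsilon n/3$ with probability at least $1-\varepsilon/2$.
By Lemma~\ref{lm:Q}, $\Xi\le\varepsilon n/3$ with probability $1-o(1)$.
Choose $0<\gamma_0\le\min\{\gamma_K,1\}$ such that $C_K\sqrt{\gamma_0}\le\varepsilon/3$.
If both events occur, then Theorem~\ref{thm:near} gives the inequality for every $W$ with $\gamma\le\gamma_0$.

To handle $\gamma>\gamma_0$, set $\eta=\varepsilon\gamma_0/3$.
Choose $L$ such that any $n/L$ vertices are incident with at most $\eta n$ edges.
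As long as possible, select a deepest vertex whose current subtree has at least $L$ vertices, and set that subtree aside.
At most $n/L$ vertices are selected.
Delete from $T$ all edges incident with them.
The resulting components $S_i$ have at most $L$ vertices each, and they contain at least $p-\eta n$ marked paths in total.
By Lemma~\ref{lm:pieces}, Jensen's Inequality and Lemma~\ref{lm:mean}, with probability $1-o(1)$ every $W$ satisfies
\[\log\tau(T,W)\le\eta n\log2+\sum_i\log\tau(S_i,W)\le2\eta n-(p-\eta n)\gamma.\]
If $\gamma>\gamma_0$, the right side is at most $-(p-\varepsilon n)\gamma$.
\end{proof}

\section{The anti-Sidorenko property for trees}
\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We start with reduced forests.

\begin{lemma}
\label{lm:forest}
There is a constant $C_0$ such that every reduced forest $T$ with $n$ vertices and no component with fewer than three vertices
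has an orientation satisfying $\log\tau(T,W)\le(C_0-n/200)\gamma$ for every $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:reduced}, there is an absolute constant $D$ such that any $n/D$ vertices are incident with at most $n/200$ edges.
At each vertex with more than $D$ children, group the edges to its children into cherries, leaving out at most one.
There are at most $n/D$ such vertices, so the cherries cover at most $n/100$ vertices.
By Lemma~\ref{lm:reduced}, there are at least $n/45$ vertex-disjoint two-edge paths.
At least $n/100$ of them avoid the cherries, and we mark these.

This gives a $D$-scheme with $p\ge n/100$.
Theorem~\ref{thm:random} with $\varepsilon=1/200$ provides the orientation when $n$ is at least some constant $n_0$.
For $n<n_0$, every orientation works with $C_0=2^{n_0}+n_0$ by Proposition~\ref{prop:crude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
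Root $T$ arbitrarily and process its vertices in order of non-increasing depth.
While the current vertex has four children whose current subtrees are isomorphic, cut off two of these subtrees.
Let $(S_1,S_1'),\ldots,(S_m,S_m')$ be the pairs in the order in which they are cut off, and let $S_0$ be the tree that remains.
We refer to all these trees as \emph{pieces}.
Every piece is reduced, since all its vertices have been processed.

A vertex at which a cut is made keeps at least two children in its piece.
A two-edge path of $T$ either lies in one piece or contains such a vertex.
In both cases, it meets a piece with at least three vertices.
Hence, the pieces with at least three vertices have at least $\nu(T)$ vertices in total.

Orient the pieces $S_i$ with at most two vertices arbitrarily; they satisfy $\tau=1$.
Apply Lemma~\ref{lm:forest} to $S_0$ if it has at least three vertices.
Apply it also to the disjoint union of those $S_1,\ldots,S_m$ that have at least three vertices.
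Give $S_i'$ the same orientation as $S_i$, and give opposite signs to the two edges attaching $S_i$ and $S_i'$.
Using Lemma~\ref{lm:prune} for $i=1,\ldots,m$ in turn, we obtain
\[\log\tau(\vec T,W)\le\log\tau(S_0,W)+2\sum_{i=1}^m\log\tau(S_i,W)\le\left(3C_0-\frac{\nu(T)}{200}\right)\gamma.\]
The theorem follows with $\nu_0=600C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $T$ be a tree with $n\ge3$ vertices and maximum degree $\Delta$.
Deleting the $3\nu(T)$ vertices of a maximum family of disjoint two-edge paths leaves at most $3\nu(T)\Delta$ components,
each with at most two vertices.
So $n\le9\nu(T)\Delta$, and (a) holds with $c=1/(9\nu_0)$.
An irreducible tree is reduced for any choice of the root.
By Lemma~\ref{lm:reduced}, it has an anti-Sidorenko orientation if $n\ge45\nu_0$, which proves (b).
Since $\gamma\le1$, part (c) holds with $C=e^{\nu_0/200}$.
\end{proof}

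\section{The anti-Sidorenko property for random paths}
\label{sec:paths}

In this section, we prove Theorem~\ref{thm:paths}.
Let $P$ be an oriented path with vertices $0,\ldots,n$.
Set $s_i=1$ if its $i$-th edge is directed from $i-1$ to $i$, and $s_i=-1$ otherwise.
A subpath with an odd number of edges has zero density in $U$.
The subpath with $2k$ edges that ends at the vertex $j$ has density
\[w_{j,k}=(-1)^ks_{j-2k+1}\cdots s_j\,d_k,\qquad\mbox{where}\qquad d_k=\|U^{k-1}g\|_2^2\le2^{1-k}\gamma.\]
We set $w_{j,k}=0$ if $2k>j$. Define
\[\Phi_P(x)=\sum_{k\ge1}b_kx^{k-1},\qquad\mbox{where}\qquad b_k=(-1)^k\sum_{j=2k}^ns_{j-2k+1}\cdots s_j.\]
Then
\begin{equation}
Q(P,W)=\sum_kb_kd_k=\langle g,\Phi_P(-U^2)g\rangle.
\label{eq:Qpath}
\end{equation}
By \eqref{eq:norm}, the spectrum of the self-adjoint operator $-U^2$ lies in $J=[0,4/\pi^2]$.
We show that for almost all paths, the anti-Sidorenko property is equivalent to $\Phi_P\le0$ on $J$.

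\begin{lemma}
\label{lm:necessary}
If $P$ has the anti-Sidorenko property, then $\Phi_P\le0$ on $J$.
\end{lemma}

\begin{proof}
Suppose not. By continuity, $\Phi_P(x_0)>0$ for some $x_0=4a^2/\pi^2$ with $0<a<1$.
Let $U_0(x,y)=\operatorname{sgn}\sin2\pi(y-x)$, which corresponds to the carousel tournament, and let $\varphi(x)=\cos2\pi x$.
Then $U_01=0$ and $-U_0^2\varphi=(4/\pi^2)\varphi$.
For small $\eta>0$, the kernel
\[U(x,y)=aU_0(x,y)+\eta(\varphi(x)-\varphi(y))\]
defines a tournamenton $W$ with $g=\eta\varphi$ and $d_k=\gamma(x_0^{k-1}+O_k(\eta))$.
The sets with at least two components contribute $O_n(\gamma^2)$ to \eqref{eq:expand}.
Hence $\tau(P,W)=1+\gamma(\Phi_P(x_0)+O_n(\eta))$, which exceeds one for small $\eta$.
\end{proof}

\begin{lemma}
\label{lm:sufficient}
There is $\gamma_0>0$ such that a uniformly random orientation $P$ of the $n$-edge path has the following property with probability $1-o(1)$.
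Every $W$ with $\gamma\le\gamma_0$ satisfies $\log\tau(P,W)\le Q(P,W)$, and every $W$ with $\gamma>\gamma_0$ satisfies $\tau(P,W)<1$.
\end{lemma}

\begin{proof}
For small $\gamma$, we use the recurrence of Chen and Lin~\cite{CheL26} and expand it to one further order.
Let $\tau_j$ be the value of $\tau$ for the first $j$ edges of $P$, with $\tau_{-1}=\tau_0=1$, and let $\rho_j=\tau_j/\tau_{j-1}-1$.
Splitting \eqref{eq:expand} according to the component that contains the $j$-th edge gives
$\tau_j=\tau_{j-1}+\sum_{k\le j/2}w_{j,k}\tau_{j-2k-1}$, i.e.,
\begin{equation}
\rho_j=\sum_{k\le j/2}w_{j,k}\prod_{i=j-2k}^{j-1}(1+\rho_i)^{-1}.
\label{eq:rho}
\end{equation}
Suppose that $\gamma\le1/100$.
Since $(1-4\gamma)^{-2}\le1.1$ and $\sum_{k\ge1}2^{1-k}1.1^k<4$, it follows by induction that $|\rho_j|\le4\gamma$.
The product in \eqref{eq:rho} is therefore $1-\sum_i\rho_i+O(k^21.1^k\gamma^2)$.
With $w_j=\sum_kw_{j,k}$, we get first $\rho_j=w_j+O(\gamma^2)$ and then
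\[\log(1+\rho_j)=w_j-\frac{w_j^2}2-\sum_{k\le j/2}\sum_{i=j-2k}^{j-1}w_{j,k}w_i+O(\gamma^3),\]
where the implicit constants are absolute.

We sum this over $j$.
The linear terms add up to $Q(P,W)$, and the terms $-w_{j,k}^2/2$ add up to at most $-(n-1)\gamma^2/2$.
The other quadratic terms are the products $w_{j,k}w_{i,l}$ with $0\le j-i\le2k$ and $(j,k)\ne(i,l)$.
For fixed $k$, $l$ and $j-i$, the sum of these products over $j$ is $\pm d_kd_l$ times
a sum of at most $n$ distinct multilinear monomials in $s_1,\ldots,s_n$.
These monomials are orthogonal, so their sum has expected absolute value at most $\sqrt n$.
Since $d_kd_l\le2^{2-k-l}\gamma^2$, there is a random variable $X\ge0$, not depending on $W$, such that $\EE X=O(\sqrt n)$ and
\[\log\tau(P,W)\le Q(P,W)-\gamma^2\left(\frac{n-1}2-X-O(\gamma n)\right).\]
As $X\le n/4$ with probability $1-o(1)$, the first statement holds for a small absolute constant $\gamma_0$.

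For the second statement, fix an integer $L\ge4/\gamma_0^2$.
Let $S$ be a uniformly random orientation of the path with $3L$ vertices, and split its vertices into $L$ consecutive triples.
Condition on which of the triples induce directed paths, and let $k$ be their number.
Averaging over the edges between the triples shows that the conditional mean of $\tau(S,W)$ is $(1-\gamma)^k(1+\gamma)^{L-k}$.
By Jensen's Inequality, every $W$ with $\gamma>\gamma_0$ satisfies
\[\EE\log\tau(S,W)\le\frac L2\log(1-\gamma^2)\le-2.\]
The path $P$ contains $m=\lfloor(n+1)/(3L)\rfloor$ vertex-disjoint subpaths with $3L$ vertices, and at most $m+3L$ other edges.
By Lemma~\ref{lm:pieces}, with probability $1-o(1)$ all $W$ with $\gamma>\gamma_0$ satisfy
$\log\tau(P,W)\le(m+3L)\log2-m$. This is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By \eqref{eq:Qpath} and Lemmas~\ref{lm:necessary} and~\ref{lm:sufficient},
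the proportion in question is $\PP[\max_J\Phi_P\le0]+o(1)$.
The monomials appearing in $b_1,b_2,\ldots$ are orthonormal and have mean zero.
Fix $K$. By the central limit theorem for bounded stationary sequences with a finite range of dependence,
$(b_1,\ldots,b_K)/\sqrt n$ converges in distribution to $(\xi_0,\ldots,\xi_{K-1})$.
Since $\EE|b_k|\le\sqrt n$ and $J\subseteq[0,1/2]$, the remaining terms of $\Phi_P/\sqrt n$ have expected supremum norm $O(2^{-K})$ on $J$.
The same is true for $G(x)=\sum_k\xi_kx^k$.
Hence $\max_J\Phi_P/\sqrt n$ converges in distribution to $\max_JG$.
The latter is the sum of $\xi_0$ and an independent variable, so it has no atom at zero.
The proportion therefore tends to $p^*$.

It remains to estimate $p^*$. Set $a=4/\pi^2$, and let $N$ be the number of zeros of $G$ in $J$; almost surely they are all simple.
By symmetry, $p^*=\PP[N=0]/2$.
The correlation of $G(0)$ and $G(a)$ is $\sqrt{1-a^2}$, so $N$ is odd with probability $\frac1\pi\arcsin a=0.1328\ldots$
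The real zeros of $G$ have density $1/(\pi(1-x^2))$ by the Kac formula~\cite{EdeK95},
so $\EE N=\frac1\pi\operatorname{artanh}a=0.1368\ldots$
The bounds on $p^*$ follow from
\[\PP[N\mbox{ is odd}]\le\PP[N\ge1]\le\frac{\EE N+\PP[N\mbox{ is odd}]}2.\qedhere\]
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have proved Conjecture~\ref{conj:tree} for all trees with $\nu(T)\ge\nu_0$, with a saving exponential in $\nu(T)$.
The order of the exponent cannot be improved.
Let $W$ be any non-regular tournamenton equal to $1/2$ outside $[0,1/2]^2$.
Restricting the vertices of a maximum family of disjoint two-edge paths to $(1/2,1]$ shows that
$\tau(\vec T,W)\ge2^{-3\nu(T)}$ for every orientation $\vec T$ of every tree $T$.

Theorem~\ref{thm:random} also shows that anti-Sidorenko orientations are abundant.
Trees of maximum degree at most $\Delta$ form a thin class.
For small $\varepsilon>0$, apply the theorem to a $\Delta$-scheme with no cherries and $p=\lceil\varepsilon n\rceil$ marked paths.
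The random orientation is uniform on $2^{n-1-p}$ orientations.
Hence, for fixed $\Delta$, every such $n$-vertex tree has $2^{(1-o(1))n}$ anti-Sidorenko orientations.
Theorem~\ref{thm:paths} suggests a finer question.

\begin{problem}
For which sequences of trees is the proportion of anti-Sidorenko orientations bounded away from zero?
\end{problem}

\subsection{Spiders}
\label{sec:spiders}

The cases of Conjecture~\ref{conj:tree} that remain open involve trees of bounded size, where a random orientation is of little use.
One can instead try to cancel the linear terms of Section~\ref{sec:near} by an explicit choice of signs.
We were not able to do this in general, but it can be done for spiders.

\begin{proposition}
Every spider has an anti-Sidorenko orientation.
\end{proposition}

\begin{proof}
Root the spider at its center.
By Lemma~\ref{lm:prune} and the results on paths~\cite{SahSZ23} and on spiders with three legs~\cite{CheCN26},
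we may assume that there are at least four legs and that their lengths are distinct.
Let $X=-U^2$, whose spectrum lies in $[0,1/2]$, and let $u_j(x)=\sum_{i=0}^{j-1}(-x)^i$. On $[0,1/2]$, we have
\[0=u_0\le1/2\le u_2\le u_4\le\cdots\le u_3\le u_1=1\qquad\mbox{and}\qquad u_{j+1}=1-xu_j.\]

Consider a leg with $k+1$ edges. Give its first edge a sign $\sigma$ and all its other edges a common sign $\sigma'$.
The function $F_k=\sum_{j=0}^k(\sigma'U)^j1$ has integral $1-\lambda_k$,
where $\lambda_k=\langle g,u_{\lfloor k/2\rfloor}(X)g\rangle\ge0$.
By induction on $k$, the first vertex $c$ of the leg satisfies $m_c\le F_k$.
So the factor of the leg in \eqref{eq:rec} is at most $\exp(-\lambda_k+\sigma UF_k)$, where
\[\sigma UF_k=\sigma u_{\lfloor k/2\rfloor+1}(X)g+\sigma\sigma'u_{\lceil k/2\rceil}(X)Ug.\]
Sort the legs so that $u_{\lfloor k/2\rfloor+1}$ is non-increasing, and let the signs $\sigma$ alternate, starting with $1$.
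Choose the signs $\sigma\sigma'$ in the same way using $u_{\lceil k/2\rceil}$.
The sum of $\sigma UF_k$ over all legs is then $Y=\alpha(X)g+\beta(X)Ug$, where $0\le\alpha,\beta\le1$ on $[0,1/2]$.
Moreover, $\alpha(x)=\alpha(0)-x\tilde\alpha(x)$, where $\tilde\alpha=\sum\sigma u_{\lfloor k/2\rfloor}$
is again an alternating sum of a monotone sequence, so $|\tilde\alpha|\le1$.

We have $\gamma\le1/3$, because $\tau=1-3\gamma$ for the cyclic triangle.
Write $Y=\alpha(0)g+U(\tilde\alpha(X)Ug+\beta(X)g)$.
Even and odd powers of $U$ applied to $g$ are orthogonal, so \eqref{eq:norm} gives $\|Y\|_\infty\le1+\sqrt{3\gamma/2}<7/4$.
In this range $e^Y\le1+Y+Y^2$, and hence
\[\int e^Y\le1+\left\langle g,\left(-\beta(X)+\alpha(X)^2+X\beta(X)^2\right)g\right\rangle\le1+\gamma.\]
At least two legs have $k\ge2$, and for these $\lambda_k\ge\gamma/2$.
Thus the oriented spider satisfies $\tau\le e^{-\gamma}(1+\gamma)\le1$.
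\end{proof}

\end{document}
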